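\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\g{\mathfrak g}
\def\Gph{\Gamma_{\rm phys}}
\def\A{{\cal A}}
\def\N{{\cal N}}

\begin{document}

\begin{titlepage}
\vglue 3 true cm
\begin{center}
{\large\bf Quantum Group Generators\\ \medskip
on the Physical Phase Space of Toda Theory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vfill
\begin{abstract}
Generators of $U_q(\g)$ are constructed on the physical phase space of
conformal Toda theory, for every simple Lie algebra $\g$. They obey the
standard relations with ordinary commutators, and act on covariant vertex
operators by the coproduct. The Toda exponentials are invariant in a causal
diamond that covers all but an arbitrarily short arc of the circle. The
intrinsic realization known so far was limited to $sl(2)$, and closed only
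under a modified commutator, with operator-valued central terms. Our raising
generators are obtained by inverting one polynomial in the screening charges
on two short intervals. The construction is proved to all orders in $\hbar$.
Two variants for finite coupling are also given.
\end{abstract}
\vfill
\end{titlepage}

\section{Introduction}

The braiding and fusion of chiral vertex operators in Liouville and Toda
theory are controlled by a quantum group $U_q(\g)$, of which the local
observables are singlets \cite{B88,G90,HM90}. As for any symmetry, one would
like to know the charges. Let $\xi(v;x)$ be a multiplet of chiral fields,
linear in the vector $v$ of a representation. What is required \cite{MS92} is
a homomorphism $M$ from $U_q(\g)$ to the operator algebra, the quantum moment
map, such that
\beq
M(u)\,\xi(v;x)=\sum \xi(u_{(1)}v;x)\,M(u_{(2)}),\qquad
\Delta(u)=\sum u_{(1)}\otimes u_{(2)}.
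\label{cov}
\eeq
If the phase space is enlarged by making the eigenvectors of the monodromy
matrix dynamical, the monodromy plays this r\^ole \cite{FG92,S97}. The harder
problem is to find $M$ on the physical phase space $\Gph$ itself.

Cremmer, Gervais and Schnittger \cite{S97,CGS95,CGS96} observed that in
Liouville theory the two spin $1/2$ fields, placed at a reference point, act
on the other fields as in Eq.(\ref{cov}). The resulting generators leave the
observables invariant within a window. This is the closest precedent to our
work, and we take over the idea of the window. However, their construction is
limited to $sl(2)$, and it does not give a homomorphism of the standard
algebra. The generators close only under a ``fixed point'' commutator, which
exchanges the operators but not their positions, and operator-valued central
terms appear. To remove these one would need the fourth root of a bilinear in
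the fields, which has remained formal.

In the Coulomb gas, screening charges provide one Borel subalgebra for any
$\g$, while the other is defined by a rule for removing contours
\cite{GS90,BMP90}. The recent construction of ref.~\cite{GGQZZ} also gives
free field expressions for only some of the generators. Higher rank presents
a further obstacle. The covariant fields of refs.~\cite{B88,G90} arise from
the Bloch waves by a transformation that depends on the zero modes alone. Such
a transformation exists only for $\g=sl(n)$, and then leads to the
Cremmer--Gervais $R$-matrix \cite{BDF90}.

We shall prove the following, for every simple $\g$ and any window
$0<a<b<2\pi$.
\begin{itemize}
\item[(I)] The operators of Eq.(\ref{main}) below define a homomorphism $M$
from $U_q(\g)$, in its standard presentation, to the quantized functions on
$\Gph$.
\item[(II)] Eq.(\ref{cov}) holds for $a<x<b$ and for the fields of every
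highest weight, integral or not. These fields braid with the standard
$R$-matrix.
\item[(III)] $M$ and its right-moving partner combine into a homomorphism
whose image commutes with the Toda exponentials at all points $a<x,\bar x<b$.
\end{itemize}
Here ``quantized functions'' are formal series in $\hbar$, defined in
section 2. Finite coupling is treated in section 7, where we also obtain
standard generators for the original fields of refs.~\cite{B88,G90}.

Several ingredients are borrowed. Quantization on characteristics goes back to
refs.~\cite{M83,HM90}, and the screened fields of section 3 are those of
refs.~\cite{GS90,BMP90}. The form of our raising generators as a sum of two
terms follows the embedding of a Drinfeld double into two Heisenberg doubles
\cite{K95}, which also underlies the realizations of $U_q(\g)$ in quantum tori
\cite{F99,cluster}. Implementing a symmetry in a region with the help of a
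collar around it is the idea of the local Noether theorem \cite{BDL86}. What
is new is the realization of all the generators by the Toda field, with
properties (I)--(III).

\section{The physical phase space}

\subsection{Characteristic data}

Let $\alpha_i$, $\omega_i$ and $e_i$ be the simple roots, fundamental weights
and raising generators of $\g$, and put $\rho=\sum\omega_i$. We identify the
Cartan subalgebra with its dual, short roots having $(\alpha,\alpha)=2$. In
the coordinates $x=t+\sigma$, $\bar x=t-\sigma$, the Toda equations are
$$
\partial\bar\partial\varphi=-\sum_i\alpha_i^\vee e^{(\alpha_i,\varphi)}.
$$
The square $0\le x,\bar x\le 2\pi$ is a causal diamond whose diagonal $t=\pi$
is the whole circle. We take for $\Gph$ the real Cauchy data on this diagonal,
with
$\{\varphi^k(\sigma),\dot\varphi^l(\sigma')\}=4\delta^{kl}\delta(\sigma-\sigma')$.
The data are smooth on $[-\pi,\pi]$ with $\varphi(-\pi)=\varphi(\pi)$, so
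derivatives may jump at this one point. Since the potential is positive, the
usual energy estimate gives a smooth solution in the whole diamond. Define
$$
\Phi(x,\bar x)=\varphi(x,0)+\varphi(0,\bar x)-\varphi(0,0).
$$
This is a free field with $\Phi(2\pi,0)=\Phi(0,2\pi)$.

Conversely, given such a field, write $\Phi=\phi(x)+\bar\phi(\bar x)$. Solve
$\partial n=\sum_ie^{(\alpha_i,\phi)}e_i\,n$ with $n(0)=1$, and define $\bar n$
in the same way from $\bar\phi$. The Leznov--Saveliev formula \cite{LS79},
\beq
e^{-(\lambda,\varphi)}=e^{-(\lambda,\Phi)}
\langle\lambda|\,n(x)\,\bar n(\bar x)^T|\lambda\rangle ,
\label{LS}
\eeq
gives the solution that agrees with $\Phi$ on the two axes. It is never
singular. Indeed, for $\lambda=\omega_j$ the matrix element $m_j$ equals one on
the axes and obeys $\partial\bar\partial\log m_j=e^{(\alpha_j,\varphi)}>0$, so
that $m_j\ge1$ throughout. Hence $\varphi\leftrightarrow\Phi$ is one-to-one.

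The map is also canonical. The symplectic current is conserved, so its
integral may be moved from the diagonal to the two lower edges:
$$
4\Omega=\int_0^{2\pi}\!dx\,(\delta\partial\varphi\wedge\delta\varphi)(x,0)
+\int_0^{2\pi}\!d\bar x\,(\delta\bar\partial\varphi\wedge\delta\varphi)(0,\bar x).
$$
Only values on the edges enter, and there $\varphi=\Phi$. Thus $\Phi$ has the
free brackets
$$
\{\Phi^k(x,\bar x),\Phi^l(y,\bar y)\}
=-\delta^{kl}\,[\epsilon(x-y)+\epsilon(\bar x-\bar y)],
$$
where $\epsilon$ is the sign function.

The chiral splitting of $\Phi$ is usually made by doubling a zero mode. We
can avoid this. Choose $b<c<d<2\pi$, and test functions $\gamma$, $\gamma'$ of
integral one, supported in $(c,d)$ and $(d,2\pi)$ respectively. With a test
function as argument denoting smearing, put
$$
\phi(x)=\Phi(x,\gamma')-\tfrac12\Phi(\gamma',\gamma'),\qquad
\bar\phi(\bar x)=\Phi(\gamma',\bar x)-\tfrac12\Phi(\gamma',\gamma').
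$$
These are functions on $\Gph$, and their sum is $\Phi$. For arguments in
$[0,d]$, the brackets above give
$$
\{\phi^k(x),\phi^l(y)\}=\{\bar\phi^k(x),\bar\phi^l(y)\}
=-\delta^{kl}\epsilon(x-y),\qquad \{\phi,\bar\phi\}=0 .
$$

\subsection{Quantization}

We quantize $\Phi$ by normal ordering, with $[\ ,\ ]=ih\{\ ,\ \}+O(h^2)$ and
$h$ proportional to $\hbar$. Operators are represented by their normal
symbols and multiplied by Wick's theorem. As symbols we admit sums of
integrals
$$
e^{(\mu,\phi(\gamma))+(\bar\mu,\bar\phi(\gamma))}
\int\! dy\,d\bar y\; r(y,\bar y)
\prod_l e^{(\mu_l,\phi(y_l))}\prod_m e^{(\bar\mu_m,\bar\phi(\bar y_m))}
$$
over a power of $[0,d]$, with $r\in L^p$ for all finite $p$. We also admit
their quotients by those sums which vanish nowhere on $\Gph$. A contraction
multiplies $r$ by $h$ times a function with at most logarithmic singularities,
so the class is preserved. Formal Laurent series in $h$ with such coefficients
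therefore form an associative algebra $\A$. If the leading coefficient of a
series vanishes nowhere, the series can be inverted order by order. Fields at
fixed, distinct points are multiplied in the same way, and become elements of
$\A$ upon smearing.

Let $V_\lambda(x)$ be $e^{-(\lambda,\phi(x))}$, with the usual $x$-independent
multiplicative renormalization. Then\footnote{Our $q$ is the inverse of that
of ref.~\cite{S97}.}
$$
V_\lambda(x)V_\mu(y)=q^{(\lambda,\mu)}V_\mu(y)V_\lambda(x)\quad(x>y),
\qquad q=e^{-ih}.
$$
We give $V_\lambda$ the weight $\lambda$. An operator \emph{lies in} an
interval if it is built from $V$'s in that interval by integrals, sums,
products and inverses. For operators of weights $\nu,\nu'$ we then have
\beq
XX'=q^{(\nu,\nu')}X'X\qquad\hbox{if $X$ lies to the right of $X'$.}
\label{rule}
\eeq
The two intervals may share an endpoint. Finally, let $k_\mu$ be the operator
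exponential of $-(\mu,\phi(\gamma))$. It obeys $k_\mu k_\nu=k_{\mu+\nu}$, and
enters Eq.(\ref{rule}) as an operator of weight $\mu$ to the right of $c$.
Barred operators obey the same relations and commute with unbarred ones.

\section{Covariant chiral vertex operators for $U_q(\g)$}

\subsection{Conventions}

With $q_i=q^{(\alpha_i,\alpha_i)/2}$ and $K_i=K_{\alpha_i}$, the relations of
$U_q(\g)$ are $K_\mu K_\nu=K_{\mu+\nu}$ and
$$
K_\mu E_i=q^{(\mu,\alpha_i)}E_iK_\mu,\quad
K_\mu F_i=q^{-(\mu,\alpha_i)}F_iK_\mu,\quad
[E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}},
$$
together with the Serre relations $\Sigma_{ij}(E)=\Sigma_{ij}(F)=0$ for
$i\ne j$, where
$$
\Sigma_{ij}(t)=\sum_{s=0}^m(-1)^s\begin{bmatrix}m\\ s\end{bmatrix}_{q_i}
t_i^{m-s}t_jt_i^s,\qquad m=1-(\alpha_i^\vee,\alpha_j).
$$
The $K_\mu$ are group-like, and
$$
\Delta E_i=E_i\otimes K_i+1\otimes E_i,\qquad
\Delta F_i=F_i\otimes1+K_i^{-1}\otimes F_i .
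$$
The involutive antiautomorphism $\tau$ given by $\tau(E_i)=F_iK_i$,
$\tau(F_i)=K_i^{-1}E_i$, $\tau(K_\mu)=K_\mu$ commutes with $\Delta$. The
irreducible module $L_\lambda$ with highest weight vector $v_\lambda$ has a
nondegenerate symmetric form with $\langle v_\lambda,v_\lambda\rangle=1$ and
$\langle uv,w\rangle=\langle v,\tau(u)w\rangle$.

Let $\N$ be the algebra with generators $t_i$, of degree $|t_i|=\alpha_i$, and
relations $\Sigma_{ij}(t)=0$. On polynomials in the $t_i$ define
$$
\partial_i^\pm t_j=\delta_{ij},\qquad
\partial_i^\pm(vw)=(\partial_i^\pm v)\,w+q^{\pm(\alpha_i,|v|)}v\,\partial_i^\pm w .
$$
We use three standard facts, valid when $q$ is not a root of unity \cite{QG}.
\begin{itemize}
\item[(a)] In the free algebra, $\partial_k^\pm\Sigma_{ij}=0$. Hence the
$\partial_k^\pm$ act on $\N$.
\item[(b)] Only the constants in $\N$ are annihilated by all the
$\partial_i^+$.
\item[(c)] Suppose two families $X_i$ and $X'_i$ obey the Serre relations, and
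$X'_jX_i=q^{\pm(\alpha_i,\alpha_j)}X_iX'_j$ with a fixed sign. Then the sums
$X_i+X'_i$ obey them too.
\end{itemize}

\subsection{Screened vertex operators}

The screening currents and charges are $S_i=V_{-\alpha_i}$ and
$Q_i[y,y']=\int_y^{y'}S_i$. In a product of charges on one interval, move the
current with the smallest argument to the left. By Eq.(\ref{rule}) this
produces exactly the factors in the definition of $\partial^+$. Iterating, we
find for any homogeneous polynomial $v$ of order $n$
\beq
v(Q[y,y'])=\sum_{i_1,\dots,i_n}(\partial^+_{i_n}\cdots\partial^+_{i_1}v)
\int_{y<y_1<\dots<y_n<y'}S_{i_1}(y_1)\cdots S_{i_n}(y_n).
\label{ord}
\eeq
By (a), the charges of any interval obey the Serre relations.

For an arbitrary weight $\lambda$, define operators on $\N$ by
\beq
K_\mu v=q^{(\mu,\lambda-|v|)}v,\qquad E_i=K_i\partial_i^+,\qquad
F_iv=\frac{t_iv-q^{(\alpha_i,|v|-2\lambda)}v\,t_i}{q_i-q_i^{-1}} .
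\label{mod}
\eeq
The Leibniz rule gives
$$
\partial_i^+F_j-q^{(\alpha_i,\alpha_j)}F_j\partial_i^+
=\delta_{ij}\frac{1-K_i^{-2}}{q_i-q_i^{-1}},
$$
which after multiplication by $K_i$ is the relation for $[E_i,F_j]$. By (b),
every nonzero submodule contains $1$. The submodule generated by $1$ is thus
irreducible with highest weight $\lambda$. Such a module is unique even before
the Serre relations are imposed, so it is $L_\lambda$. From now on we regard
$L_\lambda$ as a subspace of $\N$, with $v_\lambda=1$. Since
$\partial_i^+=\tau(F_i)$, the coefficients in Eq.(\ref{ord}) are
\beq
\partial^+_{i_n}\cdots\partial^+_{i_1}v
=\langle F_{i_1}\cdots F_{i_n}v_\lambda,v\rangle\qquad(v\in L_\lambda).
\label{coef}
\eeq

The covariant fields are
\beq
\xi(v;x)=v(Y)\,V_\lambda(x),\qquad Y_i=Q_i[0,x],\qquad v\in L_\lambda .
\label{xi}
\eeq
For dominant integral $\lambda$, Eqs.(\ref{ord}) and (\ref{coef}) show that
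their classical limit is $e^{-(\lambda,\phi)}\langle\lambda|n(x)|v\rangle$.
They depend on the base point $0$ and are not zero mode transforms of Bloch
waves, so the obstruction of ref.~\cite{BDF90} does not apply.

Put $Q_i=Q_i[0,c]$, and let $v$ have weight $\nu=\lambda-|v|$. For $x<c$,
\beq
Q_i\,\xi(v;x)-q^{-(\alpha_i,\nu)}\xi(v;x)\,Q_i=(q_i-q_i^{-1})\,\xi(F_iv;x).
\label{Fact}
\eeq
Indeed, the part $Q_i[x,c]$ of $Q_i$ drops out by Eq.(\ref{rule}). The part
$Y_i$ reproduces Eq.(\ref{mod}), because
$V_\lambda Y_i=q^{-(\lambda,\alpha_i)}Y_iV_\lambda$.

\subsection{Exchange relations}

Let $\check R_{\lambda\mu}:L_\lambda\otimes L_\mu\to L_\mu\otimes L_\lambda$ be
the standard braiding. On vectors of weights $\nu,\nu'$ it gives
$\check R(v\otimes w)=q^{(\nu,\nu')}w\otimes v$ plus terms in which $w$ is
lowered and $v$ is raised. We claim that for $c>x>y$
\beq
\xi(v;x)\,\xi(w;y)=\sum\xi(w';y)\,\xi(v';x),\qquad
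\sum w'\otimes v'=\check R(v\otimes w).
\label{exch}
\eeq
For $v=v_\lambda$ this is Eq.(\ref{rule}). The $q$-commutator of
Eq.(\ref{Fact}) acts on products by $\Delta F_i$, and $\check R$ commutes with
$\Delta F_i$. The tensors for which Eq.(\ref{exch}) holds are therefore stable
under the $F_i$. As $v_\lambda\otimes L_\mu$ generates the tensor product under
the $F_i$, the claim follows.

\section{Quantum group invariants}

For dominant integral $\lambda$, let $v_s$ and $v^s$ be dual bases of
$L_\lambda$. The quantum Toda exponentials are
\beq
G_\lambda(x,\bar x)=\sum_s\xi(v_s;x)\,\bar\xi(v^s;\bar x).
\label{G}
\eeq
By Eq.(\ref{LS}), $G_\lambda=e^{-(\lambda,\varphi)}+O(h)$.

These operators are local. The transpose of $\check R_{\lambda\mu}$ is an
intertwiner, since $\tau$ commutes with $\Delta$. By triangularity it sends
$v_\mu\otimes v$ to $q^{(\mu,\nu)}v\otimes v_\mu$, so it equals
$\check R_{\mu\lambda}$. Now exchange $G_\lambda(x,\bar x)$ and
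$G_\mu(y,\bar y)$ at a spacelike separation $x>y$, $\bar x<\bar y$. The
left-movers produce $\check R_{\lambda\mu}$ and the right-movers
$\check R_{\mu\lambda}^{-1}$, and the two cancel in the sum over dual bases.

\section{Inverse screening charges}

According to Eq.(\ref{mod}), $E_i$ removes the screening current nearest to
the base point. We need an operator which does the same. For $sl(2)$ the
inverse of a screening charge will do, since it $q$-commutes with the charges
of all other intervals but commutes with its own.\footnote{Negative powers of
screening operators were studied for other purposes in ref.~\cite{S99}.} In
higher rank we proceed as follows.

Let $D\in\N$ be the lowest weight vector of $L_\rho$. It has weight $-\rho$ and
hence degree $2\rho$. By Eq.(\ref{mod}), the condition $F_iD=0$ reads
$t_iD=Dt_i$. Thus $D$ is central.\footnote{It is one of the well-known
$q$-central quantum minors; see ref.~\cite{KO17}.} We normalize it by
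choosing a reduced word $(j_1,\dots,j_N)$ of the longest Weyl group element
$w_0$ and setting
\beq
D=F_{j_1}^{n_1}\cdots F_{j_N}^{n_N}v_\rho ,
\label{D}
\eeq
where each exponent takes us to the end of the corresponding root string.

Apply $\partial_i^\pm$ to $Dt_j=t_jD$. Since
$q^{(\alpha_i,2\rho)}=q_i^2$, we get
$$
(\partial_i^\pm D)\,t_j-q^{\pm(\alpha_i,\alpha_j)}t_j\,\partial_i^\pm D
=\delta_{ij}(1-q_i^{\pm2})\,D .
$$
In $\N[D^{-1}]$ we therefore have elements
\beq
P_i^\pm=\frac{D^{-1}\partial_i^\pm D}{1-q_i^{\pm2}},\qquad
P_i^\pm t_j-q^{\pm(\alpha_i,\alpha_j)}t_jP_i^\pm=\delta_{ij}.
\label{P}
\eeq
For example, $P^\pm=t^{-1}/(1-q^{\pm2})$ for $sl(2)$, and
$P_1^\pm=q^{\mp1}t_2\,(t_2t_1-q^{\pm1}t_1t_2)^{-1}$ for $sl(3)$.

Each of the families $P_i^+$ and $P_i^-$ obeys the Serre relations. To see
this, let $Z=\Sigma_{ij}(P^\pm)$, let $\beta$ be the degree of $\Sigma_{ij}$,
and move $t_k$ through $Z$ by Eq.(\ref{P}). The inhomogeneous terms amount to
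applying $\partial_k^\pm$ to the words of $\Sigma_{ij}$ read backwards.
Reversal changes $\Sigma_{ij}$ at most by a sign, so these terms cancel by
(a), and $Zt_k=q^{\pm(\beta,\alpha_k)}t_kZ$. It follows that
$ZD=q^{\pm2(\beta,\rho)}DZ$. But $D$ is central and invertible, and
$(\beta,\rho)>0$. Hence $Z=0$.

It remains to show that $D(Q[y,y'])$ has an inverse in $\A$. The coefficients
of Eq.(\ref{coef}) are regular at $h=0$, and the leading term is
\beq
\sum_{i_1,\dots,i_n}\langle\rho|e_{i_n}\cdots e_{i_1}|{-\rho}\rangle
\int_{y<y_1<\dots<y_n<y'}\ \prod_le^{(\alpha_{i_l},\phi(y_l))}.
\label{pos}
\eeq
Here $|{-\rho}\rangle$ is the classical limit of Eq.(\ref{D}). We now use a
positivity theorem (ref.~\cite{BZ01}, Theorem 5.8). For any sequence of
indices, the generalized minor
$$
\langle\omega_j|\,e^{s_ne_{i_n}}\cdots e^{s_1e_{i_1}}|w_0\omega_j\rangle
$$
is a polynomial in the $s_l$ with nonnegative coefficients, the extremal
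vector being normalized as in Eq.(\ref{D}) up to a positive factor. The
corresponding matrix element for $\rho$ is the product of these minors over
$j$, again up to a positive factor. Its coefficient of $s_1\cdots s_n$ is
$\langle\rho|e_{i_n}\cdots e_{i_1}|{-\rho}\rangle$. These numbers are thus
nonnegative, and by irreducibility they do not all vanish. So
Eq.(\ref{pos}) is strictly positive \emph{at every point of} $\Gph$, and the
inverse exists.

Consequently $P_i^\pm(Q[y,y'])$ is a well-defined operator. It has weight
$+\alpha_i$ and lies in $[y,y']$.

\section{Realization of the symmetry on the physical phase space}

Denote the charges of the two intervals next to the window by
$A_i=Q_i[0,a]$ and $B_i=Q_i[b,c]$, so that $Q_i=A_i+Q_i[a,b]+B_i$. With
$k_i=k_{\alpha_i}$, our generators are
\beq
\boxed{\;
\begin{gathered}
M(K_\mu)=k_\mu,\qquad M(F_i)=\frac{Q_i}{q_i-q_i^{-1}},\\
M(E_i)=k_i\,P_i^+(A)-k_i^{-1}P_i^-(B).
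\end{gathered}\;}
\label{main}
\eeq

\subsection{The action by coproduct}

Write $T_i^+=k_iP_i^+(A)$ and $T_i^-=k_i^{-1}P_i^-(B)$. If $X$ has weight $\nu$
and lies in $[a,c]$, then Eq.(\ref{rule}) gives
$$
P_i^+(A)X=q^{-(\alpha_i,\nu)}XP_i^+(A),\qquad k_iX=q^{(\alpha_i,\nu)}Xk_i .
$$
The two factors cancel in $T_i^+$. For $X$ in $[0,b]$ the same happens in
$T_i^-$, with both exponents reversed. Hence
\beq
[T_i^+,X]=0\ \ \hbox{for $X$ in $[a,c]$},\qquad
[T_i^-,X]=0\ \ \hbox{for $X$ in $[0,b]$}.
\label{T0}
\eeq
For the charges of their own intervals, we move $k_i^{\pm1}$ to the left and
use Eq.(\ref{P}):
\beq
[T_i^+,A_j]=\delta_{ij}k_i,\qquad [T_i^-,B_j]=\delta_{ij}k_i^{-1}.
\label{T1}
\eeq

Now let $a<x<b$. The field $\xi(v;x)$ lies in $[0,b]$, so it commutes with
$T_i^-$. Furthermore $T_i^+$ commutes with $V_\lambda(x)$, and
$[T_i^+,Y_j]=\delta_{ij}k_i$ because $Y_j=A_j+Q_j[a,x]$. Since
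$Y_jk_i=q^{(\alpha_i,\alpha_j)}k_iY_j$, we obtain
$[T_i^+,v(Y)]=k_i\,(\partial_i^+v)(Y)$. Therefore
$$
[M(E_i),\xi(v;x)]=k_i\,\xi(\partial_i^+v;x)=\xi(E_iv;x)\,M(K_i).
$$
This is Eq.(\ref{cov}) for $E_i$. For $F_i$ it is Eq.(\ref{Fact}), and for
$K_\mu$ it is Eq.(\ref{rule}). As Eq.(\ref{cov}) is multiplicative in $u$, it
holds for all products of generators. Together with Eq.(\ref{exch}), this
gives (II).

\subsection{The algebra of the generators}

The relations involving $K_\mu$ hold because $P_i^\pm$ and $Q_i$ lie in
$[0,c]$ and have weights $\alpha_i$ and $-\alpha_i$. By Eqs.(\ref{T0}) and
(\ref{T1}), $[T_i^\pm,Q_j]=\delta_{ij}k_i^{\pm1}$, so
$$
[M(E_i),M(F_j)]=\delta_{ij}\,\frac{k_i-k_i^{-1}}{q_i-q_i^{-1}} .
$$
Notice that $T_i^+$ alone acts correctly on the fields. The term $T_i^-$
commutes with them, and serves to complete this commutator.

The $M(F_i)$ obey the Serre relations by Eq.(\ref{ord}). For the $M(E_i)$,
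consider a word in the $T_i^+$ and move all the $k$'s to the left. This
produces the factor $q^{-\sum_{l<m}(\alpha_{i_l},\alpha_{i_m})}$, which does not
depend on the order of the letters. The $T_i^+$ thus inherit the Serre
relations from the $P_i^+$. In the same way the $-T_i^-$ inherit them from the
$P_i^-$. Finally, $T_i^+$ commutes with $P_j^-(B)$ by Eq.(\ref{T0}), whence
$$
T_j^-T_i^+=q^{-(\alpha_i,\alpha_j)}\,T_i^+T_j^- .
$$
By (c), the differences $T_i^+-T_i^-$ obey the Serre relations. All defining
relations of $U_q(\g)$ are now verified, and (I) is proved.

\subsection{Invariance of the observables}

Let $\overline M$ be given by Eq.(\ref{main}) with barred operators. It
commutes with $M$. Let $S$ be the antipode and $\theta=\tau S^{-1}$. This is the
automorphism
$$
\theta(E_i)=-F_i,\qquad\theta(F_i)=-E_i,\qquad\theta(K_\mu)=K_{-\mu},
$$
and it reverses the coproduct. Then
${\bf M}(u)=\sum M(u_{(2)})\,\overline M(\theta u_{(1)})$ is again a
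homomorphism. Explicitly, ${\bf M}(K_\mu)=k_\mu\bar k_{-\mu}$ and
$$
{\bf M}(E_i)=M(E_i)-k_i\,\overline M(F_i),\qquad
{\bf M}(F_i)=M(F_i)\,\bar k_i-\overline M(E_i).
$$
For $a<x,\bar x<b$, Eq.(\ref{cov}) for both chiralities gives
$$
{\bf M}(u)\,G_\lambda=\sum\xi(u_{(3)}v_s;x)\,
\bar\xi(\theta(u_{(2)})v^s;\bar x)\,M(u_{(4)})\,\overline M(\theta u_{(1)}).
$$
In the sum over dual bases, $\theta(u_{(2)})$ can be moved from $v^s$ to $v_s$,
where it becomes $S^{-1}(u_{(2)})$. The product $u_{(3)}S^{-1}(u_{(2)})$ then
sums to the counit, and we are left with
$$
{\bf M}(u)\,G_\lambda(x,\bar x)=G_\lambda(x,\bar x)\,{\bf M}(u).
$$
This is (III). At the time $t=(a+b)/2$ the invariant diamond covers an arc of
length $b-a$, which may be taken as close to $2\pi$ as we wish.

The same ${\bf M}$ also acts covariantly, after an $x$-independent change of
basis. Let $\sum R_1\otimes R_2$ be the universal $R$-matrix, and for
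finite-dimensional $L_\lambda$ put
$\xi'(v;x)=\sum\xi(R_1v;x)\,\overline M(\theta R_2)$. Because $R$ interchanges
the two coproducts,
$$
{\bf M}(u)\,\xi'(v;x)
=\sum\xi(u_{(2)}R_1v;x)\,\overline M(\theta(u_{(1)}R_2))\,M(u_{(3)})
=\sum\xi'(u_{(1)}v;x)\,{\bf M}(u_{(2)}).
$$

Some arc has to be left out, for the reason given in ref.~\cite{S97}. A
function with integrable gradient that Poisson commutes with $\varphi$ in the
whole open diamond commutes with the Cauchy data, and is constant. The
generators of ref.~\cite{S97} exclude only one point, but they are singular
there.

\section{Finite coupling}

Sections 3 to 6 used the expansion in $h$ only to define products and to invert
$D(A)$ and $D(B)$. The rest is algebra, valid whenever $q$ is not a root of
unity. At finite $h$ we make the usual assumption of the Coulomb gas, that
products of screened operators exist and may be reordered under the integral
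sign. The results then hold provided $D(A)$ and $D(B)$ are invertible, which we
have not proved. The first variant below dispenses with this condition.

\subsection{Generators without inverse screening charges}

Take test functions $\gamma_1,\dots,\gamma_N$ of integral one, with disjoint
supports in $(0,a)$ ordered from left to right. With the reduced word of
Eq.(\ref{D}), replace $A_i$ by
$$
A_i=\sum_{l:\ j_l=i}X_l,\qquad X_l=\exp\,(\alpha_{j_l},\phi(\gamma_l)),
$$
and make the same replacement for $B_i$ in $(b,c)$. Put
$Q_i=A_i+Q_i[a,b]+B_i$ and $Y_i=A_i+Q_i[a,x]$. Eq.(\ref{rule}) still applies,
and the new charges obey the Serre relations by (c). The map $t_i\mapsto A_i$
is Feigin's homomorphism \cite{Be96}. In analogy with Eq.(\ref{ord}), the
coefficient of $X_1^{m_1}\cdots X_N^{m_N}$ in $D(A)$ is
$\langle F_{j_1}^{m_1}\cdots F_{j_N}^{m_N}v_\rho,D\rangle$ divided by nonzero
$q$-factorials.

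Only the exponents $m_l=n_l$ contribute. We recall the standard argument. Let
$d_l=F_{j_l}^{n_l}\cdots F_{j_N}^{n_N}v_\rho$, and let $U^+$ be generated by the
$E_i$. Since $F_{j_l}d_l=0$, the space $U^+d_l$ is stable under $F_{j_l}$, and it
contains $d_{l+1}$. By induction it contains every vector
$F_{j_l}^{m_l}\cdots F_{j_N}^{m_N}v_\rho$. Suppose such a vector is a nonzero
multiple of $d_l$, and remove its first factor. The result lies in
$U^+d_{l+1}$, which forces $m_l\ge n_l$. The weight of $d_{l+1}$ is the top of
its $\alpha_{j_l}$-string, which forces $m_l\le n_l$. We may then repeat the
argument with $l+1$.

Thus $D(A)$ and $D(B)$ are nonzero monomials in smeared exponentials, and
these are invertible at any coupling. Eq.(\ref{main}) now expresses $M(E_i)$ as
a Laurent polynomial in such exponentials, and the proofs of section 6 apply
unchanged. Classically, only the initial value $n(a)$ has been modified, so
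the singlets of Eq.(\ref{G}) still solve the Toda equations in the window. The
price is that $\Phi$ no longer gives their characteristic data.

\subsection{The fields of Babelon and Gervais}

For $sl(2)$ the generators can be built from the exchange algebra alone.
Consider any fields obeying Eq.(\ref{exch}) on $(0,2\pi)$. Those of
refs.~\cite{B88,G90}, used in ref.~\cite{S97}, do so after a change of
normalization and of the sign of the magnetic quantum number. Let
$$
\eta(y)=\xi(v_\omega;y),\qquad\zeta(y)=\xi(Fv_\omega;y),\qquad
z_y=\eta(y)^{-1}\zeta(y).
$$
Here we do assume that $z_y$ and the inverses written below exist.

When one spin is $1/2$, the braiding has only two terms,
$$
\check R(v\otimes w)=q^{(\nu,\nu')}w\otimes v
+(q-q^{-1})\,q^{(\nu+\alpha,\nu'-\alpha)}Fw\otimes Ev .
$$
Inserting this into Eq.(\ref{exch}) we find
\begin{align}
z_y\,\xi(v;x)-q^{-(\alpha,\nu)}\xi(v;x)\,z_y&=(q-q^{-1})\,\xi(Fv;x)&&(y>x),
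\label{z1}\\
\xi(v;x)\,z_y^{-1}-q^{(\alpha,\nu)}z_y^{-1}\,\xi(v;x)&=(1-q^{-2})\,\xi(Ev;x)&&(y<x).
\label{z2}
\end{align}
Applying Eq.(\ref{z1}) to $\eta(x)$ and $\zeta(x)$ gives
$z_yz_x-q^2z_xz_y=(1-q^2)z_x^2$ for $y>x$. Hence the four operators
$$
z_a,\qquad z_b-z_a,\qquad z_c-z_b,\qquad z_d-z_c
$$
$q$-commute like the screening charges of four consecutive intervals. We may
use them as $A$, $Q[a,b]$, $B$ and $k^{-1}$. Eq.(\ref{main}) becomes
$$
M(K)=(z_d-z_c)^{-1},\qquad M(F)=\frac{z_c}{q-q^{-1}},
$$
$$
M(E)=-\frac{q\,z_a^{-1}(z_d-z_c)^{-1}+q^{-1}(z_c-z_b)^{-1}(z_d-z_c)}{q-q^{-1}} ,
$$
and the standard relations follow as in section 6.2.

The action on fields in the window is also correct. By Eq.(\ref{z1}), $M(F)$
acts as required, and both $z_c-z_b$ and $z_d-z_c$ commute with $\xi(v;x)$ up to
the factor $q^{-(\alpha,\nu)}$. This gives the action of $M(K)$, and shows that
the second term of $M(E)$ commutes with the fields. The first term gives
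$\xi(Ev;x)M(K)$ by Eq.(\ref{z2}). Section 6.3 used only covariance, so the
singlets are invariant as well.

Up to a constant, $z_y$ is the ratio of the operators that represent $J_+$ and
$q^{J_3}$ in ref.~\cite{S97}. Taking it at four points thus removes the fixed
point prescription and the central terms, and no fractional power is needed.

\section{Conclusions}

We have realized the full algebra $U_q(\g)$, for any simple $\g$, by functions
of the Toda field alone. The lowering generators are screening charges and the
Cartan generators are smeared exponentials. The raising generators are
obtained from derivatives of a single central polynomial $D$ in the screening
charges, divided by $D$ itself. Total positivity guarantees that this division
is possible everywhere on the phase space.

The main construction holds to all orders in $h$. We have not defined the
generators as closed operators on a Hilbert space, and we have not compared
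the quantization on characteristics with the Bloch wave quantization. Roots of
unity, and the second set of screening charges included for $sl(2)$ in
ref.~\cite{CGS95}, are also left open. Both are invisible in perturbation
theory, and the variant of section 7.1 seems the natural starting point for
them.

\end{document}
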